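# Capacity of Many-User Gaussian Interference Networks with Rank-One Cross Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider real Gaussian interference networks whose cross gains have product form and whose direct gains, powers and noise levels are arbitrary, in the regime of many users and fixed signal-to-noise ratios. For all such networks, we characterize the capacity region to within 2.21 bits for all but a vanishing fraction of the users. The region is parameterized by one probability distribution, which describes the density of a lattice shared by all transmitters. For a class that contains the reciprocal networks, the gap closes once the interference-to-noise ratios exceed about 12.3 dB: the region becomes a box whose sides solve a Diophantine approximation problem. In particular, for every weak or strong cross gain $g$ with $g^2P\ge 256/15$, the per-user capacity of the symmetric channel tends to
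$$\tfrac12\log\min\Big\{|g|\sqrt P,\ \min_{(a,b)\in\mathbb Z^2\setminus\{0\}}\big(b^2+P(b-ag)^2\big)\Big\}.$$
We also determine the minimum energy per bit of this channel. The main difficulty is that the converse must cover codes with no algebraic structure. We overcome it by showing that the sum of many arbitrary codewords obeys the entropy inequalities of a lattice.

## I. Introduction

The capacity region of the Gaussian interference channel is a long-standing open problem. With two users, Han–Kobayashi coding [1] is within one bit of capacity [2]. Recent preprints report that its Gaussian version is not optimal [3] and that the capacity of general Gaussian networks is uncomputable [4], so exact results can only be expected for structured networks. With three or more users, lattice codes can align the interferers so that a receiver effectively faces only one of them [5], and the arithmetic of the gains starts to matter. Almost all channels have $K/2$ degrees of freedom [6], [7], whereas fully connected channels with rational gains have strictly fewer [8].

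Much less is known at finite signal-to-noise ratio, even for the symmetric $K$-user channel. Its capacity is known for very strong interference [9], and its generalized degrees of freedom are given in [10]. The sum capacity is also known when the entire channel matrix, diagonal included, has rank one [11]. The work closest to ours is that of Ordentlich, Erez and Nazer [12], who approximate the symmetric sum capacity to within a constant gap outside an outage set of gains close to rational numbers. Their upper bound is the two-user bound, so it cannot tell whether the rate losses near rationals are due to the scheme or to the channel. Nam [13] derives finite-power upper bounds for every $K$, which are also insensitive to arithmetic, and raises the question of how much of the $K/2$ degrees of freedom is realized at finite power.

We answer these questions in the limit of many users, and we do so for all networks in which the receivers hear the same mixture of interferers. Our contributions are i) the capacity region of every such network to within a universal constant; ii) the exact limiting region when one lattice density suits all users; iii) a formula for the symmetric channel that holds for every gain and shows that the losses near rationals are real; iv) the minimum energy per bit of the symmetric channel. All converses are asymptotic in the number of users, and we do not estimate the speed of convergence.

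The achievability proof is a variant of known techniques. It combines compute-and-forward [14], simultaneous decoding [15], [16] and dithered Gaussian shaping [17]. The new material is the converse. Additive combinatorics was brought to interference channels in [7], [8] to bound degrees of freedom. We use entropic sumset arguments and conditionally independent copies in the manner of [18], [19], but in a limit where their error terms vanish. This is what makes exact constants accessible.

Section II sets the notation and Section III the model. Section IV develops a notion of entropy modulo the interference. Section V states the main results and Section VI proves them. The proofs of several lemmas are deferred to the appendices.

## II. Notation

Logarithms are natural, $x^+=\max(x,0)$, and $|\cdot|$ is the Euclidean norm. For a random vector $A\in\mathbb R^n$, $\operatorname{Var}(A)=\mathbb E|A-\mathbb EA|^2$. The symbols $Z,Z',\tilde Z$ denote standard Gaussian vectors that are, unless stated otherwise, independent of each other and of everything else.

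We use two standard facts. If $D$ is independent of $(A,Z)$, then
$$I(A;A+\sigma Z+D)\le \frac n2\log\Big(1+\frac{\operatorname{Var}(A)}{n\sigma^2}\Big).\tag{1}$$
If $(A,B)$ has any joint law and $(A,B),D,D'$ are mutually independent, then
$$I(A+B;A+B+D+D')\le I(A,B;A+D,B+D')\le I(A;A+D)+I(B;B+D').\tag{2}$$

## III. Rank-One Interference Model

**Definition III.1.** A $K$-user rank-one network is the memoryless real channel
$$Y_k=d_kX_k+u_k\sum_{j\ne k}w_jX_j+Z_k,\qquad k=1,\dots,K,$$
with $u_k,w_k\neq0$, unit-variance Gaussian noises and power constraints $P_k$. It is *reciprocal* if $u_k=w_k$ for all $k$ and the powers are equal.

Transmitter $k$ sends an independent uniform message to receiver $k$. The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability [20]. Setting $W_k=w_kX_k$ and dividing the output by $u_k$ gives the equivalent form
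$$Y_k=\theta_kW_k+\sum_{j\ne k}W_j+\sqrt{\nu_k}\,Z_k,\tag{3}$$
where $\theta_k=d_k/(u_kw_k)$, $\nu_k=u_k^{-2}$, and $W_k$ has power constraint $q_k=w_k^2P_k$. We work with (3). Throughout, all triples $(\theta_k,q_k,\nu_k)$ belong to a fixed compact set $\mathcal P\subset\mathbb R\times(0,\infty)^2$, and $K$ grows.

**Definition III.2.** To a triple $(\theta,q,\nu)$ we associate
$$F(a,b)=b^2\nu+q(b\theta-a)^2,\qquad \mu=\min_{(a,b)\in\mathbb Z^2\setminus\{0\}}F(a,b),\qquad m=\min\{\mu,\sqrt{q\nu}\},$$
$$r(v)=\Big[\frac12\log\min\Big\{\frac qv,\frac v\nu,\frac\mu\nu\Big\}\Big]^+,\qquad f=\frac12\log\frac m\nu,$$
with $r(0)=r(\infty)=0$. A subscript $k$ refers to the triple of user $k$.

The quadratic form $F$ has determinant $q\nu$. The quantities $\mu$, $f$ and $r(v)$ are continuous in the triple, the last one uniformly in $v$. If $q\ge\nu$, then $\nu\le\mu\le q$, and $r$ attains its maximum $f$ on the interval $[m,q\nu/m]$.

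**Definition III.3.** A network is *compatible* if the intervals $[m_k,q_k\nu_k/m_k]$ have a common point.

The interval of user $k$ contains $\sqrt{q_k\nu_k}$. Every reciprocal network is therefore compatible, whatever its direct gains.

## IV. Preliminaries: Entropy Modulo the Interference

If the interference were spread over a lattice $\Lambda$, a receiver would in effect observe its signal modulo $\Lambda$. Arbitrary codes define no lattice, so we construct a substitute for the entropy of a vector modulo $\Lambda$.

Fix blocklengths $n=n_t$, $t\in\mathbb N$, and a free ultrafilter on $\mathbb N$. We write $\operatorname{Lim}$ for the limit along this ultrafilter, which exists for every bounded sequence, and we usually omit $t$. A *signal* is a sequence of random vectors $A\in\mathbb R^{n_t}$ with $\operatorname{Var}(A)/n$ bounded. Its *power* is $\mathsf P(A)=\operatorname{Lim}\operatorname{Var}(A)/n$.

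Fix a signal $\Gamma$. The symbols $S_N,S'_N$ denote sums of $N$ independent copies of $\Gamma$, independent of each other and of everything else.

**Definition IV.1.** A signal $L$ is *absorbed* if, for every $\sigma>0$,
$$\lim_{N\to\infty}\operatorname{Lim}\frac1nI(L;L+\sigma Z+S_N)=0 .$$

Absorbed signals play the role of lattice points.

**Lemma IV.2.** The signal $\Gamma$ and all signals of power zero are absorbed. Every integer combination of absorbed signals is absorbed, whatever their joint law.

*Proof:* See Appendix A. ∎

For $d\in\{1,2\}$, a $d$-tuple of signals is *smooth* if it can be written as $A=A'+\sigma\mathbf Z$, where $\sigma>0$ and $\mathbf Z$ is a standard Gaussian $d$-tuple independent of $A'$. For such a tuple, with independent sums in different coordinates, we set
$$\Phi(A)=\lim_{N_1,\dots,N_d\to\infty}\operatorname{Lim}\frac1n\Big[h\big((A_i+S_{N_i})_{i\le d}\big)-\sum_{i\le d}h(Z+S_{N_i})\Big].$$
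The bracket is the sum of $I(A';(A_i+S_{N_i})_i)$ and the terms $h(\sigma Z+S_{N_i})-h(Z+S_{N_i})$. After normalization, each of these is bounded and monotone in every $N_i$. Hence the limit exists and may be taken in any order. We write $\Psi(s)=\Phi(\sqrt s\,Z)$.

**Lemma IV.3.** Let $A$ be a smooth signal and let $U$ be a signal independent of $A$.

1. $\Phi(A+U)\ge\Phi(A)$ and $\Phi(\sqrt sZ+U)\le\Psi(s)+\frac12\log(1+\mathsf P(U)/s)$.
2. Adding an absorbed signal $L$ to one coordinate of a smooth tuple $A'+\sigma\mathbf Z$ does not change $\Phi$, provided $\mathbf Z$ is independent of $(A',L)$.
3. For every integer $b\ge1$, $\Phi(bA+bU)-\Phi(bA)\le\Phi(A+U)-\Phi(A)$ and $\Phi(A)\le\Phi(bA)$.
4. For smooth pairs, $\Phi(A_1,A_2)\le\Phi(A_1)+\Phi(A_2)$, and $\Phi$ is invariant under $SL_2(\mathbb Z)$.

*Proof:* See Appendix B. ∎

The function $\Psi$ encodes a distribution of densities, an analogue of the slopes of the canonical polygon of a lattice [21].

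**Lemma IV.4.** There are a random variable $V\in[0,\infty]$ and a function $\tilde\Psi$ with $|\Psi-\tilde\Psi|\le\frac14\log2$ such that
$$\tilde\Psi(s')-\tilde\Psi(s)=\int_s^{s'}\mathbb P(V>x)\frac{dx}{2x}\qquad(0<s\le s').$$

*Proof:* By Lemma IV.3(1), $\Psi$ has slope in $[0,1]$ as a function of $\frac12\log s$. Thus $p_i=(\Psi(4^i)-\Psi(4^{i-1}))/\log2$ lies in $[0,1]$ for all $i\in\mathbb Z$. Lemma IV.3(3), with $b=2$ and Gaussian $A,U$, gives $p_{i+1}\le p_i$. We may therefore choose $V\in\{0,\infty\}\cup\{4^i:i\in\mathbb Z\}$ with $\mathbb P(V\ge4^i)=p_i$.

Let $\tilde\Psi$ interpolate $\Psi$ at the points $4^i$, linearly in $\log s$. It satisfies the stated identity. On the $i$th interval, the slope constraint gives $|\Psi-\tilde\Psi|\le p_i(1-p_i)\log2\le\frac14\log 2$. ∎

## V. Main Results

Let $\mathcal R$ be the set of tuples for which some random variable $V\in[0,\infty]$ satisfies $0\le R_k\le\mathbb E\,r_k(V)$ for all $k$. Let $\Delta=2\log2+\frac12\log\frac43$, which is less than $2.21$ bits.

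**Theorem V.1.** Every rank-one network satisfies $\mathcal R\subseteq\mathcal C$. Conversely, for every $\mathcal P$ and $\epsilon>0$ there is $K_0$ with the following property. If $K\ge K_0$ and $R\in\mathcal C$, then some $R'\in\mathcal R$ satisfies $R_k\le R'_k+\Delta+\epsilon$ for all but at most $\epsilon K$ users.

*Proof:* See Sections VI-A to VI-C. ∎

The region $\mathcal R$ is in general not a box. A user with little power prefers a dense lattice, a user with a noisy receiver prefers a sparse one, and all must agree on $V$. When they can agree, the characterization is exact.

**Theorem V.2.** Suppose that $q\ge\frac{256}{15}\nu$ on $\mathcal P$. For every $\epsilon>0$ there is $K_0$ such that, if $K\ge K_0$, every $R\in\mathcal C$ satisfies $R_k\le f_k+\epsilon$ for all but at most $\epsilon K$ users. If the network is compatible, then $\prod_k[0,f_k]\subseteq\mathcal C$. The sum capacity of compatible networks is thus $\sum_kf_k+o(K)$.

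*Proof:* See Sections VI-A, VI-B and VI-D. ∎

The symmetric channel $Y_k=X_k+g\sum_{j\ne k}X_j+Z_k$, with power $P$ and $g\ne0$, has $(\theta,q,\nu)=(1/g,g^2P,1)$. Removing a user cannot hurt the others, so its sum capacity divided by $K$ is nonincreasing in $K$. Let $c(P,g)$ be the limit.

**Corollary V.3.** If $g^2P\ge256/15$, then
$$c(P,g)=\frac12\log\min\Big\{|g|\sqrt P,\ \min_{(a,b)\in\mathbb Z^2\setminus\{0\}}\big(b^2+P(b-ag)^2\big)\Big\}.$$

The pair $(0,1)$ gives $\frac12\log(1+P)$, which is the minimum in the very strong regime $g^2P\ge(1+P)^2$ of [9]. If $g=b/a$ in lowest terms, $c(P,g)$ saturates at $\log|b|$. Moreover, $F(a,b)\ge2\sqrt q\,|b|\,|b\theta-a|$, with equality when $q(b\theta-a)^2=b^2$. It follows that $\frac14\log(g^2P)-c(P,g)$ stays bounded as $P\to\infty$ exactly when $g$ is badly approximable. An approximation that ignores arithmetic must therefore exclude some gains, as that of [12] does, if its gap is to be uniform in $K$ and $P$.

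Below the threshold of Corollary V.3 we do not have a general formula, but the low-power limit is explicit.

**Theorem V.4.** Let $\delta_g=\min_{a\in\mathbb Z}|1-ag|$. Then
$$\sup_{P>0}\frac{c(P,g)}P=\lim_{P\to0}\frac{c(P,g)}P=\frac{\delta_g^2}2 .$$
The minimum energy per bit is therefore $E_b/N_0=(\log2)/\delta_g^2$, which is the interference-free value if and only if $|g|\ge2$.

*Proof:* See Section VI-E. ∎

Table I illustrates Corollary V.3 at $P=100$. The two-user bound [2] is $\frac14\log(1+P+g^2P)$ for $|g|\ge1$ and $\frac14\log\big((1+P)(1+\frac{P}{1+g^2P})\big)$ otherwise.

**Table I.** Per-user rates in bits at $P=100$.

| $g$ | Minimizing term | $c(P,g)$ | Two-user bound |
|---|---|---|---|
| $0.70$ | $(a,b)=(3,2)$ | 1.16 | 2.06 |
| $0.74$ | $g\sqrt P$ | 1.44 | 2.04 |
| $1$ | $(a,b)=(1,1)$ | 0 | 1.91 |
| $\sqrt2$ | $(a,b)=(2,3)$ | 1.79 | 2.06 |
| $1.5$ | $(a,b)=(2,3)$ | 1.58 | 2.09 |

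## VI. Proofs of Main Results

### A. Achievability Proof of Theorems V.1 and V.2

The inclusion $\mathcal R\subseteq\mathcal C$ follows from the next proposition and the convexity of $\mathcal C$. For a compatible network, the box is obtained by choosing $v$ in all the intervals.

**Proposition VI.1.** For every $K$ and $v>0$, $(r_1(v),\dots,r_K(v))\in\mathcal C$.

*Proof:* We use the mean value formulas of Siegel [22] and Rogers [23]. For $n\ge3$, a Haar-random lattice $\Lambda\subset\mathbb R^n$ of covolume $\omega$, and nonnegative measurable $\varphi$ and $\psi$,
$$\mathbb E\sum_{\lambda\in\Lambda\setminus\{0\}}\varphi(\lambda)=\frac1\omega\int\varphi,\qquad \mathbb E\sum_{\substack{\lambda_1,\lambda_2\in\Lambda\\ \text{linearly independent}}}\psi(\lambda_1,\lambda_2)=\frac1{\omega^2}\iint\psi .$$

*a) Input distribution:* Take $\omega=(2\pi ev)^{n/2}$. Let $W_k\sim\mathcal N(0,q_kI_n)$ be independent of each other and of $\Lambda$, and set $U=(\Lambda,(W_k\bmod\Lambda)_k)$. The inputs are independent given $U$. Random coding over $n$-letter symbols, with coded time sharing and single-user decoding [20], achieves the rates $I(W_k;Y_k|U)/n$. Finitely many values of $U$ suffice, because the mean of the conditional rates and powers lies in the convex hull of their range.

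Fix a user and drop its index. Since $W\bmod\Lambda$ lives in a cell of volume $\omega$,
$$H(W|U)=h(W)-h(W\bmod\Lambda\,|\,\Lambda)\ge\frac n2\log\frac qv.\tag{4}$$

*b) Equivocation:* From $(Y,U)$ the receiver knows $\Lambda$, $W\bmod\Lambda$ and $(\theta W+\sqrt\nu Z)\bmod\Lambda$. Let $G=(G_1,G_2)=(W/\sqrt q,Z)$ and $\gamma(x)=e^{-|x|^2/2}$. Given these three quantities, the possible values of $G$ are $G+D_\lambda$, where
$$D_\lambda=\big(\lambda_1/\sqrt q,\ (\lambda_2-\theta\lambda_1)/\sqrt\nu\big),\qquad\lambda\in\Lambda^2,$$
and their probabilities are proportional to $\gamma$. Hence
$$H(W|Y,U)\le\mathbb E\log\sum_{\lambda\in\Lambda^2}\frac{\gamma(G+D_\lambda)}{\gamma(G)}.\tag{5}$$

*c) Averaging over the lattice:* Fix $G$, and let $\xi$ be the operator norm of the difference between the Gram matrix of $(G_1,G_2)$ and $nI_2$. The pair $\lambda=0$ contributes $1$ to the sum in (5). By Rogers' formula, the linearly independent pairs contribute on average
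$$(\sqrt{q\nu}/v)^ne^{|G|^2/2-n}\le(\sqrt{q\nu}/v)^ne^{\xi}.$$
Every other pair has the form $(b\lambda_0,a\lambda_0)$, with $a,b$ coprime and $\lambda_0\in\Lambda\setminus\{0\}$. Then $D_\lambda=s(\eta_1\lambda_0,\eta_2\lambda_0)$ for a unit vector $\eta\in\mathbb R^2$, where $s^2=F(a,b)/(q\nu)$. By Siegel's formula, the pairs with given $(a,b)$ contribute on average
$$(s^2v)^{-n/2}e^{(|\eta_1G_1+\eta_2G_2|^2-n)/2}\le\Big(\frac{q\nu}{vF(a,b)}\Big)^{n/2}e^\xi .$$
The constant $C=\sum_{(a,b)\ne0}(\mu/F(a,b))^{3/2}$ is finite, and $\mathbb E\xi\le\sqrt{6n}$. Jensen's inequality over $\Lambda$ turns (5) into
$$H(W|Y,U)\le\sqrt{6n}+\log\Big(1+\Big(\frac{\sqrt{q\nu}}v\Big)^n+C\Big(\frac{q\nu}{v\mu}\Big)^{n/2}\Big).$$
Subtracting this from (4), dividing by $n$ and letting $n\to\infty$ gives the rate $\frac12\log\min\{q/v,v/\nu,\mu/\nu\}$. ∎

### B. Reduction of the Converse to One User

We first place the codes of a large network in the setting of Section IV.

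**Proposition VI.2.** Consider networks over $\mathcal P$ with $K_t\to\infty$ users, and a tuple $R$ in the capacity region of each. There are blocklengths $n_t$ and a signal $\Gamma$ with the following property. For any $\epsilon>0$ and any sets $\mathcal B_t$ of at least $\epsilon K_t$ users, there are users $k_t\in\mathcal B_t$ and an absorbed signal $W$ with $\mathsf P(W)\le q$ such that
$$\operatorname{Lim}R_{k_t}\le\varrho:=\Phi(\theta W+\sqrt\nu Z)-\Psi(\nu).\tag{6}$$
Here $(\theta,q,\nu)\in\mathcal P$ is the limit of the triples of the users $k_t$.

*Proof:* By Fano's inequality, we can choose codes of length $n_t\ge K_t$ whose independent codewords satisfy $R_k\le I(W_k;Y_k)/n+1/t$ for all $k$. Let $\Gamma$ be a fresh codeword of a uniformly chosen user $J$. Let $\bar q$ and $\underline\nu$ be the largest power and the smallest noise variance in $\mathcal P$.

*a) Most users are absorbed:* Since the output depends on $J$ only through $\Gamma$,
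$$\frac1K\sum_kI(W_k;W_k+\sigma Z+S_N)=I(\Gamma;\Gamma+\sigma Z+S_N|J)\le I(\Gamma;\Gamma+\sigma Z+S_N).$$
By (11) in Appendix A, the right side divided by $n$ tends to $0$ as $N\to\infty$, uniformly in $t$. For each integer $\ell\ge1$, choose $N_\ell$ so that it is at most $4^{-\ell}$ when $\sigma=1/\ell$. Put $I_{k,\ell}=I(W_k;W_k+Z/\ell+S_{N_\ell})/n$.

The average over $k$ of $\sum_\ell2^\ell I_{k,\ell}$ is at most $1$. Some $k_t\in\mathcal B_t$ therefore has $I_{k_t,\ell}\le2^{-\ell}/\epsilon$ for all $\ell$. The signal $W=W_{k_t}$ is absorbed.

*b) The true interference absorbs $S_N$:* Let $k=k_t$ and $D=\sum_{j\ne k}W_j+\sqrt{\nu_k}Z$. For $j\ne k$ and a fresh copy $W_j'$, deleting $W_j$ from $D$ shows that $I(W'_j;W'_j+D)\le I(W_j;D)$. By independence and (1),
$$\sum_{j\ne k}I(W_j;D)\le\frac n2\log(1+K\bar q/\underline\nu).$$
The term $I(W_k';W_k'+D)$ obeys the same bound. Hence
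$$I(\Gamma;\Gamma+D)\le\log K+\frac nK\log(1+K\bar q/\underline\nu)=o(n).$$
The chain rule gives $I(S_N;S_N+D)\le N\,I(\Gamma;\Gamma+D)$, which is $o(n)$ for fixed $N$.

*c) Replacing the interference:* We have
$$\begin{aligned}I(W;Y_k)=I(W;Y_k+S_N,S_N)&\le I(W;Y_k+S_N)+I(S_N;W,Y_k+S_N)\\&\le I(W;\theta_kW+\sqrt{\nu_k}Z+S_N)+I(S_N;S_N+D).\end{aligned}$$
The first term equals $h(\theta_kW+\sqrt{\nu_k}Z+S_N)-h(\sqrt{\nu_k}Z+S_N)$. By (1), replacing $\nu_k$ by $\nu$ changes each entropy by at most $\frac n2|\log(\nu_k/\nu)|$. We divide by $n$, apply $\operatorname{Lim}$ and let $N\to\infty$. The signal $(\theta_k-\theta)W$ has power zero, so Lemma IV.3(2) lets us replace $\theta_k$ by $\theta$. ∎

From now on, $W$ is an absorbed signal of power at most $q$, and $\varrho$ is defined by (6). Our first bound is arithmetic.

**Lemma VI.3.** For all integers $a$ and $b\ge1$, $\varrho\le\frac12\log(F(a,b)/\nu)$.

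*Proof:* By parts (3), (2) and (1) of Lemma IV.3, in this order,
$$\Phi(\theta W+\sqrt\nu Z)\le\Phi(b\theta W+b\sqrt\nu Z)=\Phi\big((b\theta-a)W+b\sqrt\nu Z\big)\le\Psi(\nu)+\frac12\log\frac{F(a,b)}\nu .$$
In the last step, $b\sqrt\nu Z$ is split into independent parts of variances $\nu$ and $(b^2-1)\nu$. ∎

### C. Converse Proof of Theorem V.1

The variable $V$ of Lemma IV.4 depends only on $\Gamma$, so the next bound couples all users.

**Proposition VI.4.** $\varrho\le\mathbb E\,r(V)+\Delta$.

*Proof:* If $q<\nu$, Lemma VI.3 with $b=1$ and $|\theta-a|\le\frac12$ gives $\varrho\le\frac12\log\frac54<\Delta$. Assume that $q\ge\nu$.

*a) Change of basis:* By the reduction theory of binary forms [24], $\mathbb Z^2$ has a basis $(a_i,b_i)$, $i=1,2$, whose values $\mu_i=F(a_i,b_i)$ satisfy $\mu_1=\mu$ and $\mu_1\mu_2\le\frac43q\nu$. Let $\tilde W\sim\mathcal N(0,qI_n)$ be independent of everything else, and set
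$$W^*=W+\tilde W,\qquad Y^*=\theta W^*+\sqrt\nu(Z+\tilde Z),\qquad A_i=b_iY^*-a_iW^* .$$
The pair $(\tilde W,\theta\tilde W+\sqrt\nu\tilde Z)$ is a nondegenerate Gaussian independent of $(W,Z)$, so $(W^*,Y^*)$ is smooth. After changing the sign of $(a_2,b_2)$ if necessary, the map $(W^*,Y^*)\mapsto(A_1,A_2)$ belongs to $SL_2(\mathbb Z)$.

Each $A_i$ is the sum of a white Gaussian vector of variance $\mu_i$ and an independent signal of power at most $\mu_i$. Parts (4) and (1) of Lemma IV.3 give
$$\Phi(W^*,Y^*)\le\Psi(\mu_1)+\Psi(\mu_2)+\log2 .$$
Since $W$ is absorbed, $\Phi(W^*,Y^*)=\Phi(\tilde W,Y^*)$. Conditioning on $(\tilde W,\tilde Z,S_N)$ in the chain rule yields
$$h(\tilde W+S_N,Y^*+S'_N)\ge h(\tilde W+S_N)+h(\theta W+\sqrt\nu Z+S'_N).$$
Thus $\Phi(W^*,Y^*)\ge\Psi(q)+\Psi(\nu)+\varrho$. Since $\Psi(\mu_2)\le\Psi(q\nu/\mu)+\frac12\log\frac43$, we obtain
$$\varrho\le\Psi(\mu)+\Psi(q\nu/\mu)-\Psi(\nu)-\Psi(q)+\log2+\tfrac12\log\tfrac43 .\tag{7}$$

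*b) Averaging over densities:* Let $x_1\le x_2$ be the two numbers $\mu$ and $q\nu/\mu$. They lie in $[\nu,q]$. Replacing $\Psi$ by $\tilde\Psi$ in (7) costs at most $\log2$. By Lemma IV.4, the four terms then add up to the expectation of
$$\int_\nu^{x_1}\mathbf 1\{V>x\}\frac{dx}{2x}-\int_{x_2}^q\mathbf 1\{V>x\}\frac{dx}{2x}=\Big[\frac12\log\min\Big\{\frac V\nu,\frac{x_1}\nu,\frac qV\Big\}\Big]^+ .$$
This is at most $r(V)$, because $x_1\le\mu$. ∎

Suppose now that the converse of Theorem V.1 fails. Then there are $\epsilon>0$, networks with $K_t\to\infty$ and tuples in their capacity regions such that, for every $V$, more than $\epsilon K_t$ users have $R_k>\mathbb E\,r_k(V)+\Delta+\epsilon$. Take $\Gamma$ from Proposition VI.2, take $V$ from Lemma IV.4, and let $\mathcal B_t$ be the set of these users. By (6) and the continuity of $r$, we get $\varrho\ge\mathbb E\,r(V)+\Delta+\epsilon$. This contradicts Proposition VI.4. ∎

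### D. Converse Proof of Theorem V.2

The exact result requires a bound with no additive loss.

**Proposition VI.5.** If $q\ge\frac{256}{15}\nu$, then $\varrho\le\frac14\log(q/\nu)$.

The proof rests on two lemmas. We write $\bar h(A)=\operatorname{Lim}h(A)/n-\frac12\log(2\pi e)$. The first lemma says that an absorbed signal of large entropy leaves little room modulo the interference.

**Lemma VI.6.** Let $L$ be absorbed, with $\mathsf P(L)\le Q$ and $Q>0$. For $\alpha\in(0,1)$ and $\sigma>0$,
$$\bar h(L+\sigma Z)-\Psi(\sigma^2)+\Phi\big(\alpha L+\sqrt{\alpha(1-\alpha)Q}\,Z'\big)\le\frac12\log\Big(Q+\frac{\sigma^2}{1-\alpha}\Big).$$

*Proof:* See Appendix C. ∎

The lemma is sharpest as $\sigma\to0$, whereas the channel has a fixed noise level. If the interference cannot be decoded at that level, the two regimes differ. The second lemma turns the decoding error itself into an absorbed signal that makes up the difference. Let
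$$\Psi_M(\sigma^2)=\operatorname{Lim}\tfrac1n\big[h(\sigma Z+S_M)-h(Z+S_M)\big],$$
which tends to $\Psi(\sigma^2)$ as $M\to\infty$.

**Lemma VI.7.** For every $M$ there are $\kappa\in[0,1]$ and an absorbed signal $E$ of power $2\kappa$ such that, for all $\sigma>0$,
$$\bar h(E+\sigma Z)\ge\Psi_M(\sigma^2)+\frac\kappa4-\frac{\sigma^2}8 .$$

*Proof:* See Appendix D. ∎

*Proof of Proposition VI.5:*

*a) Normalization:* Dividing $W$ and $\Gamma$ by $\sqrt\nu$ preserves $\varrho$ and absorption, so we take $\nu=1$. Then $\varrho=\Phi(\theta W+Z)$. By Lemmas IV.2 and IV.3(2), we may shift $\theta$ by an integer and replace $(\theta,W)$ by $(-\theta,-W)$. We thus assume that $\theta\in[0,\frac12]$.

If $\theta(1-\theta)q<1$, then $\theta<2/q$. Lemma VI.3 with $(a,b)=(0,1)$ gives $\varrho\le\frac12\log(1+4/q)\le\frac14\log q$, as claimed. Assume from now on that $\theta(1-\theta)q\ge1$.

Take $(a,b)=(0,1)$ if $\theta\le\frac7{16}$, and $(a,b)=(1,2)$ otherwise. Put $\delta=b\theta-a$. Since $1/q\le\frac{15}{256}$, in both cases
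$$\frac{b^2}q+\delta^2\le\frac14.\tag{8}$$

*b) Perturbing the codeword:* Fix $M$ and $\sigma\in(0,1]$. Take $E$ from Lemma VI.7, independent of $W$. The signal $L=W+bE$ is absorbed and has power at most $Q=q+2b^2\kappa$. We have
$$h(L+\sigma Z)=I(W;L+\sigma Z)+h(bE+\sigma Z).$$
The last entropy is at least $h(E+\sigma Z)$, because $I(E;E+\sigma Z/b)\ge I(E;E+\sigma Z)$. Since $\theta\sigma\le1$, data processing gives
$$I(W;L+\sigma Z)\ge I(W;\theta L+Z+S_N)\ge h(\theta W+Z+S_N)-h(b\theta E+Z+S_N).$$
After normalization, the right side tends to $\varrho-\Phi(b\theta E+Z)$. As $aE$ is absorbed,
$$\Phi(b\theta E+Z)=\Phi(\delta E+Z)\le\tfrac12\log(1+2\delta^2\kappa)\le\delta^2\kappa .$$
Together with Lemma VI.7, this shows that
$$\bar h(L+\sigma Z)\ge\varrho-\delta^2\kappa+\Psi_M(\sigma^2)+\frac\kappa4-\frac{\sigma^2}8.\tag{9}$$

*c) Counting the rate a second time:* Since $\theta(1-\theta)Q\ge1$, Lemma IV.3(1) gives
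$$\Phi\big(\theta L+\sqrt{\theta(1-\theta)Q}\,Z'\big)\ge\Phi(\theta W+Z)=\varrho.\tag{10}$$
We insert (9) and (10) in Lemma VI.6 with $\alpha=\theta$. Its right side is at most $\frac12\log q+(b^2\kappa+\sigma^2)/q$, so
$$2\varrho\le\frac12\log q+\kappa\Big(\frac{b^2}q+\delta^2-\frac14\Big)+\Psi(\sigma^2)-\Psi_M(\sigma^2)+\sigma^2\Big(\frac18+\frac1q\Big).$$
The term in $\kappa$ is nonpositive by (8). Letting $M\to\infty$ and then $\sigma\to0$ completes the proof. ∎

We deduce that $\varrho\le f$ whenever $q\ge\frac{256}{15}\nu$. If $\mu\ge\sqrt{q\nu}$, this is Proposition VI.5. Otherwise, the minimizing pair has $b\ne0$, since $F(a,0)\ge q\ge\sqrt{q\nu}$ for $a\neq0$, and Lemma VI.3 applies.

If the converse of Theorem V.2 failed, we could apply Proposition VI.2 to the users with $R_k>f_k+\epsilon$ and obtain $\varrho\ge f+\epsilon$, a contradiction. The statement on the sum capacity follows because individual rates are bounded over $\mathcal P$. Corollary V.3 is the special case of identical users. ∎

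### E. Achievability and Converse Proof of Theorem V.4

Let $\delta=\min_{a\in\mathbb Z}|\theta-a|$, so that $q\delta^2=P\delta_g^2$. The argument just given, with Lemma VI.3 for $b=1$ in place of the bound $f$, shows that $c(P,g)\le\frac12\log(1+q\delta^2)\le q\delta^2/2$ for all $P$.

For achievability we may assume that $\delta>0$, and we use on-off signaling as in [25]. Fix $A>0$, and let each scalar input $W_k$ equal $A$ with probability $p=q/A^2$ and $0$ otherwise. Reducing the output modulo $A$ removes all interference. Let $\pi_0$ and $\pi_1$ be the laws of $Z$ and $\theta A+Z$ modulo $A$. For every $K$, each user achieves a rate of at least
$$p\,D\big(\pi_1\,\|\,(1-p)\pi_0+p\pi_1\big).$$
Lower semicontinuity of relative entropy gives $\liminf_{P\to0}c(P,g)/q\ge D(\pi_1\|\pi_0)/A^2$.

For $0<\eta<\delta$, let $\mathcal A$ be the set of points within $\eta A$ of $\theta A$ modulo $A$. Then $\pi_1(\mathcal A)\to1$ as $A\to\infty$, while $\pi_0(\mathcal A)\le2e^{-(\delta-\eta)^2A^2/2}$. Since $D(\pi_1\|\pi_0)\ge\pi_1(\mathcal A)\log(1/\pi_0(\mathcal A))-\log2$, letting $A\to\infty$ and then $\eta\to0$ gives the slope $\delta^2/2$. ∎

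## Appendix A: Proof of Lemma IV.2

Signals of power zero are absorbed by (1). For independent copies $\Gamma_0,\dots,\Gamma_N$ and $T=\sum_i\Gamma_i+\sigma Z$, we have $\sum_iI(\Gamma_i;T)\le I(\Gamma_0,\dots,\Gamma_N;T)$. By symmetry and (1),
$$\frac1nI(\Gamma;\Gamma+\sigma Z+S_N)\le\frac1{2(N+1)}\log\Big(1+\frac{(N+1)\operatorname{Var}(\Gamma)}{n\sigma^2}\Big),\tag{11}$$
so $\Gamma$ is absorbed.

A sum of two absorbed signals is absorbed. To see this, split $\sigma Z+S_{2N}$ into two independent copies of $\sigma Z/\sqrt2+S_N$ and apply (2). In particular, $S_M$ is absorbed for every $M$.

It remains to treat $-L$ when $L$ is absorbed. We use the entropic form of Ruzsa's triangle argument [18], [19]. Let $X=\sigma Z+S_N$ and $B=\tau Z'+S'_M$ with $\tau>0$. Since $X-L=(X+B)-(L+B)$,
$$I(L;X-L)\le I(L;L+B)+I(L;X+B\,|\,L+B)\le I(L;L+B)+I(B;X+B).$$
By the chain rule and (1),
$$I(B;X+B)\le I(S'_M;S'_M+X)+\frac n2\log(1+\tau^2/\sigma^2).$$
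Divide by $n$, apply $\operatorname{Lim}$, and let $N\to\infty$, $M\to\infty$ and $\tau\to0$, in this order. All terms vanish. ∎

## Appendix B: Proof of Lemma IV.3

*Part (1).* The difference $\Phi(A+U)-\Phi(A)$ is the limit of $I(U;U+A+S_N)/n$. It is nonnegative, and (1) bounds it when $A$ is Gaussian.

*Part (2).* Let $B=B'+\sigma\mathbf Z$ be a smooth $d$-tuple, with $\mathbf Z$ independent of $(B',L)$. Let $Xe$ denote the tuple with $X$ in one chosen coordinate and $0$ elsewhere. We claim that
$$\lim_{N\to\infty}\operatorname{Lim}\frac1n\big[h(B+(L+S_N)e)-h(B+S_Ne)\big]=0.\tag{12}$$
Define $J_\sigma(B')=\lim_N\operatorname{Lim}\frac1nI(B';B'+\sigma\mathbf Z+S_Ne)$. The left side of (12) equals $J_\sigma(B'+Le)-J_\sigma(B')$.

Let $0<\sigma'<\sigma$. Apply (2) with the noises $\sigma'\mathbf Z+S_Ne$ and $(\sqrt{\sigma^2-\sigma'^2}\,Z+S'_N)e$. Adding the missing noise to the other coordinate, if there is one, only decreases the mutual information. Since $L$ is absorbed, $J_\sigma(B'+Le)\le J_{\sigma'}(B')$.

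Raising the noise level from $\sigma'$ to $\sigma$ does not decrease the output entropy. By (1), it increases the entropy of the noise by at most $dn\log(\sigma/\sigma')$. Hence $J_{\sigma'}(B')\le J_\sigma(B')+d\log(\sigma/\sigma')$. Letting $\sigma'\uparrow\sigma$ gives $J_\sigma(B'+Le)\le J_\sigma(B')$. The same argument with $-L$ gives the reverse inequality, which proves (12).

Part (2) follows by including in $B$ the sum added to the other coordinate and taking the limits one at a time.

*Part (3).* By data processing,
$$I(U;U+A+S_M)\ge I(U;bU+bA+bS_M+S'_N).$$
After normalization, as $N\to\infty$, the right side tends to $\Phi(bU+bA+bS_M)-\Phi(bA+bS_M)$. By part (2), this equals $\Phi(bU+bA)-\Phi(bA)$. Letting $M\to\infty$ proves the first inequality.

We now apply that inequality to $U=\sqrt sZ$ and use part (1):
$$\Phi(A)-\Phi(bA)\le\Phi(A+U)-\Phi(bA+bU)\le\Psi(s)+\tfrac12\log\Big(1+\frac{\mathsf P(A)}s\Big)-\Psi(b^2s).$$
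Since $\Psi$ is nondecreasing, letting $s\to\infty$ proves the second inequality.

*Part (4).* Subadditivity is inherited from differential entropy. An invertible linear image of a smooth pair is smooth, because a nondegenerate Gaussian pair contains an independent isotropic component. For an integer $c$, a shear preserves volume, so
$$h(A_1+S_M,\ A_2+S'_N)=h(A_1+S_M,\ A_2+cA_1+cS_M+S'_N).$$
For fixed $M$, (12) with $B=(A_1+S_M,A_2+cA_1)$ and $L=cS_M$ removes the term $cS_M$ as $N\to\infty$. Letting $M\to\infty$ gives $\Phi(A_1,A_2)=\Phi(A_1,A_2+cA_1)$. The same holds with the coordinates exchanged, and these shears generate $SL_2(\mathbb Z)$. ∎

## Appendix C: Proof of Lemma VI.6

Let $B=\sqrt{\alpha(1-\alpha)Q}\,Z'$, $A_1=\alpha L+B$ and $A_2=(1-\alpha)L-B+\sigma Z$, so that $A_1+A_2=L+\sigma Z$. We bound $I(A_1;A_2)$ in two ways.

First,
$$I(A_1;A_2)\ge I(A_1+S_N;A_2)=h(A_1+S_N)-h(L+\sigma Z+S_N|A_2)\ge h(A_1+S_N)-h(L+\sigma Z+S_N).$$
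Since $L$ is absorbed, this gives $\operatorname{Lim}I(A_1;A_2)/n\ge\Phi(A_1)-\Psi(\sigma^2)$.

Second,
$$h(A_1,A_2)=h(A_1,L+\sigma Z)\ge h(L+\sigma Z)+h(A_1|L,Z)=h(L+\sigma Z)+h(B).$$
The powers of $A_1$ and $A_2$ are at most $\alpha Q$ and $(1-\alpha)Q+\sigma^2$. The Gaussian bound on their entropies gives
$$\operatorname{Lim}\frac1nI(A_1;A_2)\le\frac12\log\frac{\alpha Q\,\big((1-\alpha)Q+\sigma^2\big)}{\alpha(1-\alpha)Q}-\bar h(L+\sigma Z).$$
Comparing the two bounds proves the lemma. ∎

## Appendix D: Proof of Lemma VI.7

Let $T=S_M+Z'$. Given $T$, draw two conditionally independent copies $(S^{(1)},Z^{(1)})$ and $(S^{(2)},Z^{(2)})$ of $(S_M,Z')$, and define
$$E=Z^{(1)}-Z^{(2)}=S^{(2)}-S^{(1)} .$$
Each $S^{(i)}$ has the law of $S_M$, so $E$ is absorbed by Lemma IV.2. Let $n\kappa_t=\mathbb E|Z'-\mathbb E[Z'|T]|^2$ and $\kappa=\operatorname{Lim}\kappa_t\in[0,1]$. Then
$$\mathbb EE=0,\qquad\mathbb E|E|^2=2n\kappa_t,\qquad\mathbb E\langle Z^{(2)},E\rangle=-n\kappa_t .$$

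With $X=E+\sigma Z$, we have
$$h(X)\ge h(X|S^{(2)},Z^{(2)})+I(Z^{(2)};X).\tag{13}$$
The pair $(S^{(2)},Z^{(2)})$ determines $T$ and is independent of $S^{(1)}$ given $T$. The first term of (13) therefore equals
$$h(S^{(1)}-\sigma Z|T)\ge h(S_M+\sigma Z)-I(S_M;T)=h(S_M+\sigma Z)-h(S_M+Z')+h(Z').$$

For the second term, $Z^{(2)}$ is standard Gaussian. The relative entropy of any law from the standard Gaussian is at least half the squared norm of its mean. With the Cauchy–Schwarz inequality, this gives
$$I(Z^{(2)};X)\ge\frac12\mathbb E\big|\mathbb E[Z^{(2)}|X]\big|^2\ge\frac{(\mathbb E\langle Z^{(2)},X\rangle)^2}{2\,\mathbb E|X|^2}=\frac{n\kappa_t^2}{2(2\kappa_t+\sigma^2)}\ge n\Big(\frac{\kappa_t}4-\frac{\sigma^2}8\Big).$$
Substituting both bounds in (13), dividing by $n$ and applying $\operatorname{Lim}$ proves the lemma. ∎
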